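\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\DeclareMathOperator{\ex}{ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cube-free graphs in finite geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct graphs with $n$ vertices and more than $0.8\,n^{3/2}$
  edges that do not contain the three-dimensional cube, for all
  large~$n$. The classical lower bound in Tur\'an's cube problem has
  constant~$1/2$. We also determine asymptotically the largest number
  of edges when both the cube and $K_{2,3}$ are forbidden.
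\end{abstract}

\maketitle

\section{Introduction}

The \emph{cube} $Q_3$ is the graph with vertices
$x_1,\ldots,x_4,y_1,\ldots,y_4$ and edges $x_iy_j$ for $i\neq j$. Its
six \emph{faces} are the $4$-cycles $x_iy_lx_jy_m$ with
$\{i,j,l,m\}=\{1,2,3,4\}$. The pairs $\{x_i,x_j\}$ and $\{y_l,y_m\}$
are the \emph{diagonals} of this face, and each diagonal belongs to
exactly one face. A graph is \emph{cube-free} if it has no subgraph
isomorphic to~$Q_3$.

Tur\'an asked for the largest number $\ex(n,Q_3)$ of edges of a
cube-free graph on $n$ vertices. The known bounds are
\[
  \Bigl(\frac12-o(1)\Bigr)n^{3/2}\leq \ex(n,Q_3)=O(n^{8/5})
\]
(see~\cite{bloom} and the survey~\cite{fs}). The upper bound is due to
Erd\H os and Simonovits~\cite{es}, with another proof by Pinchasi and
Sharir~\cite{ps}. The lower bound comes from the graphs without
$4$-cycles found in 1966 by Erd\H os, R\'enyi and S\'os~\cite{ers} and
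by Brown~\cite{brown}, and we know of no better one in the
literature. We improve it by means of a quadratic form in three
variables over a finite field.

\begin{theorem}\label{th-main}
  For every prime power $q\equiv 7\pmod{12}$, there is a cube-free
  graph with $5q^2$ vertices and $9q^3$ edges. Consequently,
  \[
    \liminf_{n\to+\infty}\frac{\ex(n,Q_3)}{n^{3/2}}\geq
    \frac{9}{5\sqrt5}=0.8049\ldots
  \]
\end{theorem}

This falls short of settling Tur\'an's problem. It improves the
constant, and it does not decide whether $\ex(n,Q_3)/n^{3/2}$ is
bounded. We do obtain a complete asymptotic answer for graphs in which
any two vertices have at most two common neighbours.

\begin{proposition}\label{pr-k23}
  As $n\to+\infty$, we have
  \[
    \ex(n,\{Q_3,K_{2,3}\})=\Bigl(\frac{1}{\sqrt2}+o(1)\Bigr)n^{3/2}.
  \]
\end{proposition}

Section~\ref{sec-cones} collects the geometry that we need. In
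Section~\ref{sec-graphs}, we define the graphs of
Theorem~\ref{th-main} and compare them with earlier constructions.
Proposition~\ref{pr-k23} is proved in Section~\ref{sec-k23}, and
Theorem~\ref{th-main} in Section~\ref{sec-proofs}.

\begin{remark}
  If $K_{2,3}$ is allowed, the constant $1/\sqrt2=0.7071\ldots$ can be
  reached by a very simple argument, which may well be folklore. Take
  a graph without $4$-cycles, and replace each vertex by two
  \emph{twins} and each edge by a $K_{2,2}$. Every $4$-cycle of the new
  graph has a pair of twins as a diagonal. A cube has six faces and
  contains at most four pairs of twins, so the new graph is cube-free.
\end{remark}

\subsection*{Notation}

For a family $\mathcal F$ of graphs, $\ex(n,\mathcal F)$ is the largest
number of edges of a graph on $n$ vertices with no subgraph isomorphic
to a member of~$\mathcal F$. The cross-ratio of four distinct elements
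of a field is
\[
  [\alpha,\beta,\gamma,\delta]=
  \frac{(\alpha-\gamma)(\beta-\delta)}{(\alpha-\delta)(\beta-\gamma)}.
\]
It is different from $0$ and $1$ and invariant under M\"obius
transformations. The values obtained by reordering the four elements
form one orbit of the group generated by $\lambda\mapsto1/\lambda$ and
$\lambda\mapsto 1-\lambda$.

\section{Light cones}\label{sec-cones}

Let $k$ be a field of characteristic different from~$2$. We write
points of $k^3$ as $v=(t(v),a(v),b(v))$, and we call $t(v)$ the
\emph{height} of~$v$. Consider the quadratic form
\[
  \Phi(t,a,b)=a^2-tb.
\]
We say that $v$ and $w$ are \emph{joined} if $t(v)\neq t(w)$ and
$\Phi(v-w)=0$.

A \emph{ray} is an affine line with direction $(1,m,m^2)$ for some
$m\in k$. A ray contains exactly one point of each height, and two
distinct points are joined if and only if the line through them is a
ray. For $\tau\neq t(v)$, the points of height $\tau$ joined to $v$
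form the parabola
\begin{equation}\label{eq-parabola}
  b=b(v)+\frac{(a-a(v))^2}{\tau-t(v)}.
\end{equation}

\begin{lemma}\label{lm-two}
  Let $u\neq w$ be points of $k^3$, and let $v$ be joined to both of
  them.
  \begin{enumerate}
  \item If $t(u)=t(w)$, then $a(u)\neq a(w)$ and
    \begin{equation}\label{eq-slope}
      \frac{b(u)-b(w)}{a(u)-a(w)}=\frac{a(u)+a(w)-2a(v)}{t(u)-t(v)}.
    \end{equation}
    No other point of height $t(v)$ is joined to both $u$ and~$w$.
  \item If $t(u)\neq t(w)$, then
    \begin{equation}\label{eq-square}
      \Phi(w-u)=(t(u)-t(v))\,(t(w)-t(v))\,\mu^2
    \end{equation}
    for some $\mu\in k$. At most two points of height $t(v)$ are joined
    to both $u$ and~$w$.
  \item If $u$ and $w$ are joined, then $v$ lies on the ray through
    $u$ and~$w$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Both $u$ and $w$ lie on the parabola~\eqref{eq-parabola} with
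  $\tau=t(u)$. Hence $a(u)\neq a(w)$, and subtracting the two equations
  gives~\eqref{eq-slope}. Given $u$, $w$ and $t(v)$, this formula
  determines $a(v)$, and then~\eqref{eq-parabola} determines~$b(v)$.

  (2) Write $v-u=r(1,m,m^2)$ and $w-v=s(1,m',m'^2)$, where
  $r=t(v)-t(u)$ and $s=t(w)-t(v)$. The elements $r$, $s$ and $r+s$ are
  non-zero, and
  \[
    \Phi(w-u)=(rm+sm')^2-(r+s)(rm^2+sm'^2)=-rs(m-m')^2.
  \]
  This is~\eqref{eq-square} with $\mu=m-m'$. Given $u$, $w$ and $t(v)$,
  there are at most two possible values of~$\mu$. Each of them
  determines $m$, hence $v$, because $a(w)-a(u)=(r+s)m-s\mu$.

  (3) Here $t(u)\neq t(w)$ and $\Phi(w-u)=0$, so $m=m'$ in the
  computation above.
\end{proof}

\section{Cube-free graphs over finite fields}\label{sec-graphs}

Let now $k$ be a finite field with $q\equiv 7\pmod{12}$ elements. Then
$-1$ is not a square in~$k$, and $k$ contains a primitive cube root of
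unity~$\omega$. The characteristic is congruent to $3$ modulo~$4$ and
is not~$3$, so it is none of $2$, $3$, $13$. We put
\[
  T=\{0,1,\omega,\omega^2\}.
\]

\begin{lemma}\label{lm-T}
  For any ordering of $T$, the cross-ratio is a non-square in $k$,
  different from $-1$ and from~$4$.
\end{lemma}

\begin{proof}
  We have $[0,1,\omega,\omega^2]=(1+\omega)/\omega=-\omega$, so the
  cross-ratios are $-\omega$ and $-\omega^2$. They are not squares,
  since $\omega=\omega^4$ is a square and $-1$ is not. In particular
  they differ from~$4$, and they differ from $-1$ because
  $\omega\neq1$.
\end{proof}

Let $G$ be the graph whose vertices are the points of $k^3$ with height
in~$T$, two of them being adjacent if they are joined. There are $q^2$
vertices of each height and, by~\eqref{eq-parabola}, there are $q^3$
edges between any two heights. Thus $G$ has $4q^2$ vertices and $6q^3$
edges. Every ray contains exactly four vertices of~$G$.

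Let $\widetilde G$ be obtained from $G$ by replacing each vertex of
height~$0$ by two twins. In other words, there is a map
$\pi\colon\widetilde G\to G$ whose fibres have two elements above the
vertices of height~$0$ and one element above the others, and two
vertices of $\widetilde G$ are adjacent if and only if their images
are. The graph $\widetilde G$ has $5q^2$ vertices and $9q^3$ edges. It
is the graph of Theorem~\ref{th-main}.

The purpose of the choice of $T$ is to control the $4$-cycles of~$G$.
We call a $4$-cycle \emph{rainbow} if its vertices have four different
heights.

\begin{lemma}\label{lm-cycles}
  The following properties hold in~$G$.
  \begin{enumerate}
  \item Every rainbow $4$-cycle is contained in a ray.
  \item In any other $4$-cycle, exactly one of the two diagonals
    consists of vertices of equal height.
  \item Two distinct vertices have at most three common neighbours, and
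    at most two if their heights are different.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $uvwv'$ be a rainbow cycle, and let $\alpha$, $\beta$,
  $\gamma$, $\delta$ be the heights of $u$, $w$, $v$, $v'$.
  By~\eqref{eq-square}, there are $\mu,\mu'\in k$ with
  \[
    \Phi(w-u)=(\alpha-\gamma)(\beta-\gamma)\mu^2
    =(\alpha-\delta)(\beta-\delta)\mu'^2.
  \]
  If $\Phi(w-u)$ were non-zero, then $[\alpha,\beta,\gamma,\delta]$
  would be a square, contrary to Lemma~\ref{lm-T}. So $u$ and $w$ are
  joined, and Lemma~\ref{lm-two}\,(3) applies to $v$ and to~$v'$.

  (2) Adjacent vertices have different heights, so at least one
  diagonal has the stated property. By Lemma~\ref{lm-two}\,(1), the
  other one does not.

  (3) Two vertices of equal height have at most one common neighbour of
  each of the three other heights. Now let $u$ and $w$ have different
  heights. If all their common neighbours have the same height, we
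  apply Lemma~\ref{lm-two}\,(2). Otherwise $u$ and $w$ belong to a
  rainbow cycle, so they are joined by~(1). All their common neighbours
  then lie on the ray through them, which contains only two other
  vertices of~$G$.
\end{proof}

The ingredients of this construction have appeared before in other
roles.
\begin{itemize}
\item The vertices of two given heights span a bipartite graph without
  $4$-cycles. This is the classical fact, going back to Erd\H os and
  Tur\'an~\cite{et}, that a parabola is a Sidon set in~$k^2$.
\item Allen, Keevash, Sudakov and Verstra\"ete~\cite{aksv} joined
  several copies of $k^2$ by parabolas, and chose the coefficients so
  that a quadratic non-residue excludes triangles. Their graphs are the
  closest precedent that we know. Our graphs have many triangles, and
  the non-residue is used to make rainbow $4$-cycles degenerate.
\item The graph $G$ is a subgraph of the collinearity graph of the
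  generalized quadrangle $Q(4,q)$. From this viewpoint,
  Lemma~\ref{lm-two}\,(2) is an explicit instance of the antiregularity
  of this quadrangle for odd~$q$ (see~\cite{pt}).
\end{itemize}

\begin{remark}
  One cannot use five heights $\tau_0,\ldots,\tau_4$, however they are
  chosen. Put $c_i=1/(\tau_0-\tau_i)$ and $a_i=\sigma-c_i$ for
  $1\leq i\leq4$, where $3\sigma=c_1+\cdots+c_4$, so that
  $a_1+\cdots+a_4=\sigma$. Let $x_i=(\tau_0,a_i,a_i^3)$. The parabola
  through the three points $x_j$ with $j\neq i$ has leading coefficient
  $\sigma-a_i=c_i$. By~\eqref{eq-parabola}, these three points are
  joined to a point $y_i$ of height~$\tau_i$, and we obtain a cube.
\end{remark}

\section{Cube-free graphs with no $K_{2,3}$}\label{sec-k23}

K\H ov\'ari, S\'os and Tur\'an~\cite{kst} proved that
$\ex(n,K_{2,3})\leq(1/\sqrt2+o(1))n^{3/2}$, and F\"uredi~\cite{furedi}
constructed graphs that attain this bound. We show that his graphs are
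cube-free when the field contains no primitive cube root of unity.

\begin{proof}[Proof of Proposition~\ref{pr-k23}]
  In this proof, $k$ is a field of prime order $p\equiv5\pmod 6$, and
  $\langle\cdot,\cdot\rangle$ is the standard bilinear form on~$k^2$.
  The vertices of F\"uredi's graph are the non-zero vectors of $k^2$ up
  to sign. Distinct vertices $\pm x$ and $\pm y$ are adjacent if
  $\langle x,y\rangle=\pm1$. There are $(p^2-1)/2$ vertices, each of
  degree at least $p-1$.

  If two distinct vertices have a common neighbour, then they are
  represented by linearly independent vectors. They therefore have at
  most two common neighbours, so the graph contains no~$K_{2,3}$.

  Suppose that vectors $x_i$, $y_j$ represent a cube, and put
  $m_{ij}=\langle x_i,y_j\rangle$. The matrix $(m_{ij})$ has rank at
  most~$2$, and its entries off the diagonal are~$\pm1$. Any two of the
  $x_i$ are independent, as are any two of the $y_j$, so all
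  $2\times2$ minors are non-zero. After changing signs, we may assume
  that $m_{i4}=m_{4i}=1$ for $i\leq3$. The non-vanishing of the minors
  gives $m_{ij}\neq m_{il}$ and $m_{ji}\neq m_{li}$ whenever
  $\{i,j,l\}=\{1,2,3\}$. Hence, for some $\varepsilon=\pm1$,
  \[
    m_{12}=m_{23}=m_{31}=\varepsilon,\qquad
    m_{21}=m_{32}=m_{13}=-\varepsilon.
  \]

  Let $c=m_{44}$. If $c\neq0$, then the Schur complement
  $(m_{ij}-c^{-1})_{i,j\leq3}$ has rank at most~$1$. Multiplying its
  entries along the two $3$-cycles gives
  $(\varepsilon-c^{-1})^3=(-\varepsilon-c^{-1})^3$. This is impossible,
  since $z\mapsto z^3$ is injective on~$k$.

  If $c=0$, then $x_4$ spans the orthogonal of $y_4$, and conversely.
  For $i,j\leq3$, we can thus write $x_i=x_1+r_ix_4$ and
  $y_j=y_1+s_jy_4$, which gives $m_{ij}=m_{11}+r_i+s_j$. Adding the
  entries along the two $3$-cycles gives $3\varepsilon=-3\varepsilon$,
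  which is again impossible.

  The graph is therefore cube-free. By the prime number theorem in
  arithmetic progressions, we can choose $p\leq\sqrt{2n}$ with
  $p\sim\sqrt{2n}$. After adding isolated vertices, we obtain a graph
  with $n$ vertices and at least
  $(p^2-1)(p-1)/4\sim n^{3/2}/\sqrt2$ edges.
\end{proof}

\section{Proofs}\label{sec-proofs}

We return to the notation of Section~\ref{sec-graphs} and prove
Theorem~\ref{th-main}. It is enough to show that $\widetilde G$ is
cube-free. Indeed, for large $n$ there is a prime
$q\equiv7\pmod{12}$ with $q\leq\sqrt{n/5}$ and $q\sim\sqrt{n/5}$, and
adding isolated vertices to $\widetilde G$ then gives the asymptotic
statement.

Suppose that $x_1,\ldots,x_4,y_1,\ldots,y_4$ form a cube in
$\widetilde G$. If no two of these vertices are twins, we identify the
cube with its image under~$\pi$, which is a cube in~$G$. Since twins
are never adjacent, one of the following holds:
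\begin{enumerate}
\item the cube lies in $G$ and has a rainbow face;
\item the cube lies in $G$ and has no rainbow face;
\item some diagonal of a face is a pair of twins;
\item $x_i$ and $y_i$ are twins for some~$i$.
\end{enumerate}
We derive a contradiction in each case.

\begin{proof}[Case \emph{(1)}]
  Rename the vertices as $u_i$, $v_i$ for $i\in\Zz/4\Zz$, so that the
  edges are $u_iu_{i+1}$, $v_iv_{i+1}$ and $u_iv_i$, and so that the
  face $u_1u_2u_3u_4$ is rainbow. Put $\tau_i=t(u_i)$. By
  Lemma~\ref{lm-cycles}\,(1), the $u_i$ lie on a ray~$\ell$. They are
  all the vertices of $G$ on this ray, so no $v_i$ lies on~$\ell$.

  The face $F_i=u_iu_{i+1}v_{i+1}v_i$ is not rainbow, since it would
  otherwise be contained in~$\ell$. Hence $t(v_{i+1})=\tau_i$ or
  $t(v_i)=\tau_{i+1}$. If the first alternative holds for $F_i$, then
  $t(v_{i+1})\neq\tau_{i+2}$, so the first alternative also holds for
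  $F_{i+1}$. Thus the same alternative holds for all four faces.
  Reversing the numbering if necessary, we have
  \[
    t(v_i)=\tau_{i-1}\qquad\text{for all } i\in\Zz/4\Zz.
  \]
  In particular, the face $v_1v_2v_3v_4$ is rainbow, and lies on a
  ray~$\ell'$.

  Write $\ell(r)$ for the point of height $r$ on~$\ell$, and similarly
  for~$\ell'$. Since $\Phi$ vanishes on the directions of both rays,
  there are $A,B,C,D\in k$ such that
  \[
    P(r,s)=\Phi(\ell(r)-\ell'(s))=Ars+Br+Cs+D.
  \]
  The polynomial $P$ is not zero. Otherwise $v_1$ would be joined to
  both $u_1$ and $u_2$, and would lie on $\ell$ by
  Lemma~\ref{lm-two}\,(3).

  The edges $u_iv_i$ show that $P$ vanishes at the four points
  $(\tau_i,\tau_{i-1})$. If $AD=BC$, then $P(r,s)=P_1(r)P_2(s)$ with
  $P_1$ and $P_2$ non-zero of degree at most~$1$, so that $P$ vanishes
  at no more than two of these points. Hence $AD\neq BC$, and the
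  equation $P(r,s)=0$ defines a M\"obius transformation which maps
  $\tau_i$ to $\tau_{i-1}$ for all~$i$. It follows that
  \[
    [\tau_1,\tau_3,\tau_2,\tau_4]=[\tau_4,\tau_2,\tau_1,\tau_3]
    =[\tau_1,\tau_3,\tau_2,\tau_4]^{-1}.
  \]
  This cross-ratio is therefore equal to $-1$, contrary to
  Lemma~\ref{lm-T}.
\end{proof}

\begin{proof}[Case \emph{(2)}]
  Let $e_x$ be the number of pairs $\{x_i,x_j\}$ of equal height, and
  define $e_y$ in the same way. Both numbers belong to
  $\{0,1,2,3,6\}$. Applying Lemma~\ref{lm-cycles}\,(2) to the six
  faces, we get $e_x+e_y=6$.

  If $e_x=6$ and $e_y=0$, then the $y_j$ have four different heights,
  none of which is the common height of the~$x_i$. This is impossible
  since $|T|=4$. The same applies if $e_x=0$ and $e_y=6$.

  Hence $e_x=e_y=3$. After permuting the indices, $x_1$, $x_2$, $x_3$
  have a common height~$\alpha$, and $x_4$ has height
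  $\gamma\neq\alpha$. Lemma~\ref{lm-cycles}\,(2), applied to the three
  faces through $x_4$, shows that $y_1$, $y_2$, $y_3$ have a common
  height~$\beta$. Then $y_4$ has height $\delta\neq\beta$. Since
  adjacent vertices have different heights, we also have
  $\alpha\neq\beta$, $\gamma\neq\beta$ and $\delta\neq\alpha$.

  Put $a_i=a(x_i)$ and $a'_i=a(y_i)$. For $\{i,j,l\}=\{1,2,3\}$, the
  vertices $y_i$ and $y_4$ are common neighbours of $x_j$ and $x_l$, so
  that~\eqref{eq-slope} gives
  \[
    \frac{a_j+a_l-2a'_i}{\alpha-\beta}
    =\frac{a_j+a_l-2a'_4}{\alpha-\delta}.
  \]
  Subtracting the equation for $i=2$ from the equation for $i=1$, we
  obtain
  \[
    2(a'_2-a'_1)=-\frac{\beta-\delta}{\alpha-\delta}\,(a_2-a_1).
  \]
  Exchanging the roles of the $x_i$ and the $y_i$ gives
  \[
    2(a_2-a_1)=-\frac{\alpha-\gamma}{\beta-\gamma}\,(a'_2-a'_1).
  \]
  We have $a_1\neq a_2$ by Lemma~\ref{lm-two}\,(1), and therefore
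  \[
    4=\frac{(\alpha-\gamma)(\beta-\delta)}
    {(\alpha-\delta)(\beta-\gamma)}.
  \]
  If $\gamma=\delta$, this reads $4=1$, which is false since the
  characteristic is not~$3$. If $\gamma\neq\delta$, it contradicts
  Lemma~\ref{lm-T}.
\end{proof}

\begin{proof}[Case \emph{(3)}]
  By symmetry, we may assume that $\pi(x_1)=\pi(x_2)=z$, a vertex of
  height~$0$. Each $y_j$ is adjacent to $x_1$ or to $x_2$. Hence the
  vertices $z_j=\pi(y_j)$ are all adjacent to~$z$. In particular they
  have non-zero height, so they are distinct. Moreover, $\pi(x_3)$ and
  $\pi(x_4)$ are different from $z$, because the fibre above $z$ is
  $\{x_1,x_2\}$.

  The vertices $z$ and $\pi(x_3)$ have the three common neighbours
  $z_1$, $z_2$, $z_4$. They have the same height by
  Lemma~\ref{lm-cycles}\,(3), and so $t(z_1)\neq t(z_2)$ by
  Lemma~\ref{lm-two}\,(1). Thus $z_1$ and $z_2$ have at most two common
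  neighbours. Since $z$, $\pi(x_3)$ and $\pi(x_4)$ are adjacent to both
  of them, we get $\pi(x_3)=\pi(x_4)$. But this vertex and $z$ then
  have the four common neighbours $z_1,\ldots,z_4$, contrary to
  Lemma~\ref{lm-cycles}\,(3).
\end{proof}

\begin{proof}[Case \emph{(4)}]
  We may assume that $\pi(x_4)=\pi(y_4)=z$, a vertex of height~$0$. The
  other six vertices of the cube form the hexagon
  $x_1y_2x_3y_1x_2y_3$. Their images are all adjacent to~$z$, so they
  have non-zero height and are distinct. By Lemma~\ref{lm-two}\,(3),
  the images of two consecutive vertices of the hexagon lie on the same
  ray through~$z$. Hence all six images lie on a single ray. This is
  impossible, since a ray contains only four vertices of~$G$.
\end{proof}

This completes the proof of Theorem~\ref{th-main}.

\section{Final questions}

\begin{enumerate}
\item Is $\ex(n,Q_3)/n^{3/2}$ unbounded? This remains the main question
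  about lower bounds for the cube.
\item The vertices of $\widetilde G$ above any ray span a complete
  graph on five vertices with one edge removed. The constant
  $9/5^{3/2}$ is the value of $e/n^{3/2}$ for this small graph, where
  $e$ is its number of edges. Can other small cube-free graphs be
  extended to infinite families with the same ratio? The complete graph
  $K_7$ would give $3/\sqrt7=1.133\ldots$
\item Is $\ex(n,\{Q_3,K_{2,t}\})$ asymptotic to $\ex(n,K_{2,t})$ for
  some $t\geq4$? The graph $G$ is cube-free and contains no $K_{2,4}$.
  It gives the constant $3/4$, whereas the constant for $K_{2,4}$ alone
  is $\sqrt3/2$ by~\cite{furedi}.
\end{enumerate}

\end{document}
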